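\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tod}{\xrightarrow{\ d\ }}

\begin{document}

\title{A short proof of the limit law for the giant percolation cluster\\ of a random split tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Remove each edge of a random split tree with $n$ balls independently with probability $c/\ln n$.
Berzunza, Cai and Holmgren proved that the size of the root cluster has asymmetric Cauchy
fluctuations of order $n/\ln n$. We give a short proof, under the same hypotheses and with all
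constants. The characteristic function of the cluster size satisfies a nonlinear recursion, and we
show that it is close to the exponential of the solution of the linearized recursion. This reduces
the limit law to two first-moment computations. One argument covers the number of balls, the number
of vertices and the lattice case, in which we correct an additive constant.
\end{abstract}

\section{Introduction}

Delete the edges of a large rooted tree independently, each with a small probability $q$. A vertex
at height $k$ stays attached to the root with probability $(1-q)^k$. One therefore expects the root
cluster to keep a positive fraction of the tree when $1/q$ is comparable to the typical height, and
Bertoin \cite{Be1} turned this into a general criterion. For many trees of logarithmic height the
fraction converges to a constant, and the fluctuations around it are $1$-stable. This was found for
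random recursive trees by Schweinsberg \cite{Sch}, with a second proof by Bertoin \cite{Be2}, and for
$m$-ary increasing trees and preferential attachment trees by Berzunza \cite{Ber}.

Berzunza, Cai and Holmgren \cite{BCH} proved the corresponding theorem for the split trees of
Devroye \cite{Dev}, a class containing binary and $m$-ary search trees, quad trees and tries. The aim
of this note is to give a much shorter proof of their theorem. Section \ref{s:model} describes the
model and lists the outside results that we need. Section \ref{s:results} states the theorems and
compares the two methods.

\subsection{Random split trees}\label{s:model}

Fix integers $b\ge2$, $s\ge1$ and $s_0,s_1\ge0$ with $s_0\le s$ and $s_0+bs_1\le s+1$. Fix also a
random probability vector $\mathcal V=(V_1,\dots,V_b)$. After a random permutation, its components
may be taken to be identically distributed. Let $\mathbb T$ be the tree of finite words over
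$\{1,\dots,b\}$, with root $\varnothing$, and write $|v|$ for the height of $v$. The vertices carry
independent copies $\mathcal V_v=(V_{v,1},\dots,V_{v,b})$ of $\mathcal V$.

The root receives $n_\varnothing=n$ balls. A vertex $v$ that receives $n_v\le s$ balls keeps them
all. If $n_v>s$, it keeps $s_0$ balls, and its children receive
\[
(n_{v1},\dots,n_{vb})\sim(s_1,\dots,s_1)+\mathrm{Mult}(n_v-s_0-bs_1;\mathcal V_v),
\]
where fresh randomness is used at each vertex. The split tree is $T_n=\{v:n_v>0\}$, and $N$ is its
number of vertices. We put $L_\varnothing=1$ and $L_{vj}=L_vV_{v,j}$, so that $\sum_jL_{vj}=L_v$.

\begin{condition}\label{c1}
Almost surely, $0<V_1<1$.
\end{condition}

This condition is in force throughout. Define
\[
\mu=-\E\sum_jV_j\ln V_j,\qquad \sigma^2=\E\sum_jV_j\ln^2V_j-\mu^2,\qquad
d=\sup\bigl(\{0\}\cup\{u>0:\ln V_1\in u\mathbb Z\text{ a.s.}\}\bigr).
\]
The case $d=0$ is called non-lattice. In that case ``$d$-periodic'' will mean ``constant''. When
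vertices are counted, \cite{BCH} makes one more assumption.

\begin{condition}\label{c2}
We have $d=0$ and $\E N=\alpha n+O(n\ln^{-1-\varepsilon}n)$ for some $\alpha,\varepsilon>0$.
\end{condition}

The limit laws involve constants that are defined through mean path lengths. Let $\Psi_n$ and
$\Upsilon_n$ be the sums of the heights of all balls and of all vertices of $T_n$, respectively. By
Broutin and Holmgren \cite[Theorem 3.1]{BH}, there is a continuous $d$-periodic function $\varpi$
with
\begin{equation}\label{e:psi}
\E\Psi_n=\mu^{-1}n\ln n+\varpi(\ln n)\,n+o(n).
\end{equation}
(For $d>0$, see also the comments on its proof in \cite[Section 1.1]{BCH}.) When $d=0$, the value of
$\varpi$ is denoted by $\varsigma$. Under Condition \ref{c2}, \cite[Corollary 5.1]{BH} provides a
constant $\zeta$ with
\begin{equation}\label{e:ups}
\E\Upsilon_n=\alpha\mu^{-1}n\ln n+\zeta n+o(n).
\end{equation}
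We quote nothing else about split trees.

We also need two textbook renewal theorems. Let $(S_k)$ be the random walk from $0$ with step law
$\E\sum_jV_j\one\{-\ln V_j\in\cdot\,\}$. Its steps are positive, with mean $\mu$, variance $\sigma^2$
and span $d$. Let $\{u\}$ denote the fractional part of $u$. Put $\psi(u)=d(\frac12-\{u/d\})$ if
$d>0$, and $\psi=0$ if $d=0$. The second-order renewal theorem \cite[Theorem 2.5.2]{Gut} states that
\begin{equation}\label{e:ren1}
\mu\sum_{k\ge1}\Prob(S_k\le u)=u+\frac{\sigma^2-\mu^2}{2\mu}+\psi(u)+o(1),\qquad u\to\infty.
\end{equation}
If $F:\mathbb R\to\mathbb C$ has finitely many discontinuities and $|F(u)|\le Ce^{-|u|}$, then $F$ is
directly Riemann integrable, and the key renewal theorem gives, as $u\to\infty$,
\begin{equation}\label{e:ren2}
\mu\sum_{k\ge1}\E F(u-S_k)=\bar F(u)+o(1),\qquad
\bar F(u)=\begin{cases}\int_{\mathbb R}F(y)\,\mathrm dy,&d=0,\\[2pt]
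d\sum_{k\in\mathbb Z}F(u-kd),&d>0.\end{cases}
\end{equation}
Both results, with their lattice forms, are collected in \cite[Appendix A]{Ja2}.

\subsection{Main results}\label{s:results}

Fix $c>0$ and keep each edge of $T_n$ independently with probability $p=1-c/\ln n$. Let $\hat G_n$
and $G_n$ count the balls and the vertices of the root cluster, respectively. Let $Z$ have the
continuous Luria--Delbr\"uck law, $\E e^{itZ}=\exp(-\frac\pi2|t|-it\ln|t|)$. We write $\gamma$ for
Euler's constant and abbreviate
\[
\kappa=\frac c\mu\,e^{-c/\mu},\qquad \beta=\frac{(\mu^2-\sigma^2)(c+\mu)}{2\mu^2}.
\]
The first two statements are Theorems 1 and 2 of \cite{BCH}.

\begin{theorem}\label{t:balls}
Under Condition \ref{c1}, if $d=0$, then
\[
\Bigl(\frac{\hat G_n}n-e^{-c/\mu}\Bigr)\ln n-\kappa\ln\ln n\tod
-\kappa\Bigl(Z+\ln\frac c\mu+\varsigma\mu+\beta-\gamma+1\Bigr).
\]
\end{theorem}

\begin{theorem}\label{t:vertices}
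Under Conditions \ref{c1} and \ref{c2},
\[
\Bigl(\frac{G_n}n-\alpha e^{-c/\mu}\Bigr)\ln n-\alpha\kappa\ln\ln n\tod
-\alpha\kappa\Bigl(Z+\ln\frac c\mu+\frac{\zeta\mu}\alpha+\beta-\gamma+1\Bigr).
\]
\end{theorem}

For $d>0$ and $\varrho\in[0,1)$, let $\Xi_\varrho$ be the measure with mass $\kappa d/z_k$ at each of
the points $z_k=e^{d(\varrho-k)-c/\mu}$, $k\in\mathbb Z$. Define $Z_\varrho$ by
\[
\E e^{itZ_\varrho}=\exp\int\bigl(e^{itz}-1-itz\one_{\{z<1\}}\bigr)\,\Xi_\varrho(\mathrm dz).
\]
This is the variable called $Z_\varrho^{c,d}(1)$ in \cite{BCH}.

\begin{theorem}\label{t:lattice}
Under Condition \ref{c1}, if $d>0$ and $n\to\infty$ along a sequence with
$\{d^{-1}\ln\ln n\}\to\varrho$, then
\[
\Bigl(\frac{\hat G_n}n-e^{-c/\mu}\Bigr)\ln n-\kappa\ln\ln n+\kappa\mu\,\varpi(\ln n)\tod
-Z_\varrho-\kappa\Bigl(\frac c\mu+\beta-\psi\Bigl(d\varrho-\frac c\mu\Bigr)\Bigr).
\]
\end{theorem}

\begin{remark}
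Theorem \ref{t:lattice} differs by a deterministic shift from Theorem 3 in the arXiv version of
\cite{BCH}. That statement amounts to replacing $\psi(d\varrho-c/\mu)$ by
$\mu\phi(d\varrho-c/\mu-\ln\theta)$, where $\phi$ is a certain continuous periodic function and
$\theta>0$ is arbitrary. Since $\phi$ is not constant when $d>0$, this cannot be right for every
$\theta$. Theorems \ref{t:balls} and \ref{t:vertices} need no change.
\end{remark}

The proof in \cite{BCH} follows a scheme developed for random cuttings by Janson \cite{Ja1} and
Holmgren \cite{Ho1}, and used again recently by Holmgren and Lundblad \cite{HL}. The tree is cut at a
height of order $\ln\ln n$, and the clusters below that level are estimated from three moments of the
height of a random ball or vertex. Successive approximations then lead to a conditionally independent
triangular array. The characteristics of this array are random, so their means have to be computed
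and their concentration has to be proved. We know of no other proof for general split trees.

We work instead with the recursion at the root for the characteristic function $\varphi$. Linearizing
it gives a recursion whose solution $h$ is an explicit expectation. We then test $e^h$ in the
nonlinear recursion. The error made at a vertex $v$ is $O((n_v/n)^{3/2})$, because the linear terms
cancel, and this bound is summable over the tree. At each fixed vertex the error tends to zero,
because $h$ is asymptotically additive in the number of balls. Dominated convergence finishes the
proof. No triangular array, concentration of its characteristics, higher moment of heights or bound
on the variance of $N$ is needed.

The ingredients have well-known ancestors. The function $e^h$ plays the part of an accompanying
infinitely divisible law \cite{GK}. Durrett and Liggett \cite{DL} studied the smoothing transform by
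linearization and renewal theory. Propagating errors through a recursion by means of a power larger
than one is the principle of the contraction method \cite{Ro}; see \cite{NR} for a version with a
degenerate limit equation. The exponent $1-\delta$ in Lemma \ref{l:mean} approximates the Malthusian
exponent of the root cluster, in the spirit of \cite{BU,Ber}. Approximating $n_v$ by $nL_v$ goes back
to \cite{Dev}, and we combine it with renewal theory as in \cite{Ho1,Ho2,BH,BCH}.

Section \ref{s:sizes} contains elementary bounds on subtree sizes. Theorems \ref{t:balls} and
\ref{t:lattice} are proved in Section \ref{s:main}, and Theorem \ref{t:vertices} in Section
\ref{s:vertices}. We do not revisit the complementary results of \cite{BCH} on the second largest
cluster and on regular trees.

\section{Subtree sizes}\label{s:sizes}

We write $\E_m$ for expectation when the root receives $m$ balls, so that $n_1,\dots,n_b$ are the
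numbers sent to its children. For a function $f$ on the non-negative integers with $f(0)=0$, put
\[
Kf(m)=\E_m\sum_{j=1}^bf(n_j).
\]
Given $n_1,\dots,n_b$, the subtrees of the root are independent split trees. Hence
$K^kf(m)=\E_m\sum_{|v|=k}f(n_v)$.

\begin{lemma}\label{l:sizes}
There are constants $C<\infty$ and $\eta<1$ such that, for all $m\ge1$, $k\ge0$ and $v\in\mathbb T$,
\begin{itemize}
\item[(i)] $\E_m|n_v-mL_v|\le C|v|\sqrt m$;
\item[(ii)] $\E_m\sum_{|u|=k}n_u^{3/2}\le\eta^km^{3/2}$ and $\E\sum_{|u|=k}L_u^{3/2}\le\eta^k$;
\item[(iii)] $\E_mN\le Cm$ and $\E_m\sum_un_u\le Cm\ln(2m)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $n_u$ and $\mathcal V_u$, the variable $n_{uj}$ has variance at most $m$, and its mean is
within $s+1$ of $n_uV_{u,j}$. So $\E_m|n_{uj}-n_uV_{u,j}|\le\sqrt m+s+1$. Now apply
$|n_{uj}-mL_{uj}|\le|n_{uj}-n_uV_{u,j}|+|n_u-mL_u|$ along the path to $v$.

(ii) Call a vertex of the split tree \emph{idle} if it passes all its balls to a single child. We
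have $\sum_j(n_j/m)^{3/2}\le1$, with equality exactly when the root is idle. This event is impossible
if $m\le s$ or $s_0+s_1>0$, and otherwise it has probability $\E\sum_jV_j^m<1$. Thus
$\eta_m=\E_m\sum_j(n_j/m)^{3/2}<1$ for every $m$. By (i), $\eta_m\to\E\sum_jV_j^{3/2}<1$. Take
$\eta=\sup_m\eta_m$ and iterate.

(iii) Given that it belongs to $T_m$, a vertex is idle with probability at most $\eta$. A vertex of
$T_m$ that is not idle holds a ball or has at least two children in $T_m$, and there are at most $m$
vertices of each kind. Hence $(1-\eta)\E_mN\le2m$. Finally, $\sum_un_u=m+\Psi_m\le mN$ has finite
mean, and \eqref{e:psi} gives the last bound.
\end{proof}

We shall use the following comparison principle twice. Let $f$ and $r\ge0$ be functions on
$\{0,\dots,n\}$ that vanish at $0$. Then
\begin{equation}\label{e:comp}
|f|\le r+K|f|\qquad\Longrightarrow\qquad|f(m)|\le\E_m\sum_{v\in\mathbb T}r(n_v)\quad\text{for all }m\le n.
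\end{equation}
To see this, iterate the hypothesis $k$ times. The remainder $K^k|f|(m)$ is at most
$\eta^km^{3/2}\max|f|$, which tends to $0$.

\section{Proof of Theorem \ref{t:balls} and Theorem \ref{t:lattice}}\label{s:main}

In order to cover vertices later, we give each vertex $v$ a weight $w(n_v)$, where $w\ge0$ is bounded
and $w(0)=0$. Let $W$ be the total weight of the root cluster, and put
\[
A(m)=\E_m\sum_vw(n_v),\qquad B(m)=\E_m\sum_v|v|\,w(n_v).
\]
We assume that, for some continuous $d$-periodic function $\omega$,
\begin{equation}\label{e:hyp}
A(m)=m+o(m/\ln m),\qquad B(m)=\mu^{-1}m\ln m+\omega(\ln m)\,m+o(m).
\end{equation}
A vertex that receives $m$ balls keeps $\hat w(m)=m\one_{\{m\le s\}}+s_0\one_{\{m>s\}}$ of them. For
$w=\hat w$, the variable $W$ counts balls, $A(m)=m$, and \eqref{e:hyp} is \eqref{e:psi} with
$\omega=\varpi$.

Fix a real $t\ne0$, take $n$ large, and set
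\[
\ell=\ln n,\qquad q=1-p=\frac c\ell,\qquad a=e^{-c/\mu}+\kappa\,\frac{\ln\ell}\ell,\qquad
\tau=\frac{t\ell}n.
\]
We consider trees with $m\le n$ balls and always write $x=m/n$. \emph{The parameters $p,q,a,\tau$ are
determined by $n$ and do not vary with $m$.} Constants may depend on the model and on $w,c,t$, but
not on $m$ or $n$. Let
\[
\varphi(m)=\E_me^{i\tau(W-am)},\qquad g(m)=\E_mW.
\]
We want the asymptotics of $\varphi(n)$, which is the characteristic function at $t$ of
\[
Y_n=\Bigl(\frac Wn-e^{-c/\mu}\Bigr)\ln n-\kappa\ln\ln n.
\]

Each subtree of the root is cut off with probability $q$, and $m=\hat w(m)+\sum_jn_j$. With
$z(m)=i\tau(w(m)-a\hat w(m))$ and $\xi_j=e^{-i\tau an_j}$, we therefore have
\begin{equation}\label{e:phi}
\varphi(m)=e^{z(m)}\,\E_m\prod_{j=1}^b\bigl(p\,\varphi(n_j)+q\,\xi_j\bigr).
\end{equation}
Let $\chi(y)=e^{-iy}-1+iy$ for real $y$. This function is $2$-Lipschitz, has non-positive real part,
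and satisfies $|\chi(y)|\le\min(2|y|,y^2/2)\le|y|^{3/2}$. Define
\[
h(m)=i\tau\bigl(g(m)-am\bigr)+J(m),\qquad
J(m)=q\,\E_m\sum_{v\ne\varnothing}p^{|v|-1}\chi(\tau an_v).
\]
Then $h(0)=0$ and $\operatorname{Re}h\le0$. Decomposing at the root gives $g=w+pKg$ and
$J(m)=q\,\E_m\sum_j\chi(\tau an_j)+pKJ(m)$. It follows that $h$ solves the linearized form of
\eqref{e:phi}:
\begin{equation}\label{e:lin}
h(m)=z(m)+\E_m\sum_{j=1}^b\bigl(p\,h(n_j)+q(\xi_j-1)\bigr).
\end{equation}
Lemmas \ref{l:mean} and \ref{l:jumps} estimate the two terms of $h$, Lemma \ref{l:h} adds them, and
Lemma \ref{l:key} compares $\varphi$ with $e^h$.

\begin{lemma}\label{l:mean}
Uniformly for $\ell^{-4}\le x\le1$,
\[
\ell\Bigl(\frac{g(m)}m-a\Bigr)
=-\kappa\Bigl(\ln(x\ell)+\frac{c(\mu^2-\sigma^2)}{2\mu^2}+\mu\,\omega(\ln m)\Bigr)+o(1).
\]
\end{lemma}

\begin{proof}
We exhibit an approximate solution $f$ of $g=w+pKg$. Put
\[
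\lambda=-\ln p,\qquad\delta=\frac\lambda\mu-\frac{\sigma^2\lambda^2}{2\mu^3},\qquad
R(m)=B(m)-\frac{A(m)\ln m}\mu,\qquad f(m)=m^{-\delta}\bigl(A(m)-\lambda R(m)\bigr),
\]
with $R(0)=f(0)=0$. By \eqref{e:hyp}, $R(m)=\omega(\ln m)m+o(m)$. For $1/n\le y\le1$ the product
$\lambda\ln y$ is bounded, so Taylor's formula gives
\begin{equation}\label{e:taylor}
p\,y^{-\delta}=1-\lambda\Lambda_1(y)+\lambda^2\Lambda_2(y)+O\bigl(\lambda^3(1+|\ln y|)^3\bigr),
\end{equation}
where $\Lambda_1(y)=1+\mu^{-1}\ln y$ and
$\Lambda_2(y)=\frac12\Lambda_1(y)^2+\frac{\sigma^2}{2\mu^3}\ln y$. By the definitions of $\mu$ and
$\sigma^2$,
\begin{equation}\label{e:centred}
\E\sum_jV_j\Lambda_1(V_j)=\E\sum_jV_j\Lambda_2(V_j)=0.
\end{equation}

Let $1\le m\le n$ and $y_j=n_j/m$, and omit from sums the terms with $n_j=0$. The recursions
$A=w+KA$ and $B=KA+KB$ imply
\[
KR(m)+\E_m\sum_jA(n_j)\Lambda_1(y_j)=R(m)+\mu^{-1}w(m)\ln m.
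\]
Insert \eqref{e:taylor} into $m^\delta pKf(m)=\E_m\sum_jp\,y_j^{-\delta}(A(n_j)-\lambda R(n_j))$ and
use this identity. Since $A(n_j)$ and $R(n_j)$ are $O(my_j)$, and $y(1+|\ln y|)^3$ is bounded on
$(0,1]$, we obtain
\begin{equation}\label{e:res}
m^\delta(w+pKf-f)(m)=w(m)\bigl(m^\delta-1-\lambda\mu^{-1}\ln m\bigr)+\lambda^2D(m)+O(\lambda^3m),
\end{equation}
where
\[
D(m)=\E_m\sum_j\bigl(A(n_j)\Lambda_2(y_j)+R(n_j)\Lambda_1(y_j)\bigr).
\]

The function $D$ does not depend on $n$. As $m\to\infty$, Lemma \ref{l:sizes}(i) gives $y_j-V_j\to0$
in probability. Also $V_j>0$, $\omega$ is uniformly continuous, and
$\omega(\ln m+\ln V_j)=\omega(\ln m)$. Bounded convergence and \eqref{e:centred} therefore yield
\[
\frac{D(m)}m=\E\sum_jV_j\Lambda_2(V_j)+\omega(\ln m)\,\E\sum_jV_j\Lambda_1(V_j)+o(1)=o(1).
\]
The first term on the right of \eqref{e:res} is $O(\lambda^2\ln^2(2m))$. So for each $\epsilon>0$
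there is $C_\epsilon$ such that, for large $n$ and $1\le m\le n$,
\[
|g-f|(m)\le|w+pKf-f|(m)+K|g-f|(m)\le\lambda^2(\epsilon m+C_\epsilon)+K|g-f|(m).
\]
By \eqref{e:comp} and Lemma \ref{l:sizes}(iii), $|g-f|(m)\le C\lambda^2m(\epsilon\ell+C_\epsilon)$.
As $\epsilon$ is arbitrary, $g(m)=f(m)+o(m/\ell)$ uniformly in $1\le m\le n$.

It remains to expand $f$ for $x\ge\ell^{-4}$. There $\ln m=\ell+\ln x$ with $\ln x=O(\ln\ell)$, and
$\lambda=c/\ell+c^2/(2\ell^2)+O(\ell^{-3})$. Hence
\begin{gather*}
m^{-\delta}=e^{-c/\mu}-\frac\kappa\ell\Bigl(\ln x+\frac{c(\mu^2-\sigma^2)}{2\mu^2}\Bigr)+o(1/\ell),\\
\frac{A(m)-\lambda R(m)}m=1-\frac{c\,\omega(\ln m)}\ell+o(1/\ell).
\end{gather*}
Multiply these expansions and subtract $a$.
\end{proof}

For the second term of $h$, recall the notation of \eqref{e:ren1} and \eqref{e:ren2}, and put
\[
F(u)=e^{-u}\chi(te^u)-it\one_{\{u\ge0\}},\qquad\Theta(u)=\bar F(u)+it\psi(u).
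\]
We have $|F(u)|\le Ce^{-|u|}$, and the only discontinuity of $F$ is a jump of $-it$ at $0$. If $d>0$,
then $\bar F$ and $it\psi$ are right-continuous, and their jumps on $d\mathbb Z$ cancel. So $\Theta$
is always continuous and $d$-periodic.

\begin{lemma}\label{l:jumps}
Uniformly for $\ell^{-4}\le x\le1$, and with $y=a\ell x$,
\[
\frac{J(m)}{\kappa x}=it\Bigl(\ln y+\frac{\sigma^2-\mu^2}{2\mu}\Bigr)+\Theta(\ln y)+\Delta(y)+o(1).
\]
Here the function $\Delta$ does not depend on $n$, tends to $0$ at infinity, and satisfies
$|\Delta(y)|\le C\ln(2+1/y)$.
\end{lemma}

\begin{proof}
For $y>0$, let $H(y)=y^{-1}\E\sum_{v\ne\varnothing}\chi(tyL_v)$. Lemma \ref{l:sizes}(ii) gives
$|H(y)|\le C\sqrt y$. By independence of the split vectors, the law of $S_k$ is
$\E\sum_{|v|=k}L_v\one\{-\ln L_v\in\cdot\,\}$. Therefore
\[
H(y)=\sum_{k\ge1}\E F(\ln y-S_k)+it\sum_{k\ge1}\Prob(S_k\le\ln y).
\]
Define $\Delta(y)=\mu H(y)-it\bigl(\ln y+\frac{\sigma^2-\mu^2}{2\mu}\bigr)-\Theta(\ln y)$. It tends
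to $0$ at infinity by \eqref{e:ren1} and \eqref{e:ren2}. The stated bound follows from this and from
$|H(y)|\le C\sqrt y$.

Now take $y=a\ell x$ and compare $J(m)$ with
$qyH(y)=q\,\E\sum_{v\ne\varnothing}\chi(\tau amL_v)$. Let $k=\lceil\ell^{1/3}\rceil$.
\begin{itemize}
\item By Lemma \ref{l:sizes}(ii), the vertices with $|v|>k$ contribute
$O(q(\ell x)^{3/2}\eta^k)=o(x)$ to either expression.
\item For $|v|\le k$ we have $1-p^{|v|-1}\le qk$, and the $n_v$ on each level add up to at most $m$.
So dropping the factors $p^{|v|-1}$ costs $O(q^2k^2|\tau|m)=O(k^2x/\ell)=o(x)$.
\item By Lemma \ref{l:sizes}(i), replacing $n_v$ by $mL_v$ for $|v|\le k$ costs
$O(q|\tau|b^kk\sqrt n)$. This is at most $n^{-1/2+o(1)}=o(x)$.
\end{itemize}
Thus $J(m)=qyH(y)+o(x)$. Finally, $qy=cax=x(\kappa\mu+O(\ell^{-1}\ln\ell))$ and
$H(y)=O(\sqrt\ell)$, so $J(m)=\kappa x\mu H(y)+o(x)$.
\end{proof}

Introduce the bounded deterministic sequence
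\[
\Phi_n=\kappa\,\Theta\Bigl(\ln\ell-\frac c\mu\Bigr)-it\kappa\Bigl(\frac c\mu+\beta+\mu\,\omega(\ell)\Bigr).
\]

\begin{lemma}\label{l:h}
We have $|h(m)|\le Cx^{3/4}$ for all $m\le n$. Moreover, $\E_n|h(n_v)-L_v\Phi_n|\to0$ for each fixed
$v\in\mathbb T$.
\end{lemma}

\begin{proof}
If $x<\ell^{-4}$, then $0\le g(m)\le A(m)\le Cm$ and Lemma \ref{l:sizes}(ii) give
$|h(m)|=O(\ell x+q(\ell x)^{3/2})=O(x^{3/4})$. If $x\ge\ell^{-4}$, we combine Lemmas \ref{l:mean} and
\ref{l:jumps}, using $\tau m=t\ell x$ and $\ln a=-c/\mu+o(1)$. The terms $\ln(x\ell)$ cancel, and we
get, uniformly,
\begin{equation}\label{e:h}
\frac{h(m)}{\kappa x}=\Theta\Bigl(\ln\ell-\frac c\mu+\ln x\Bigr)
-it\Bigl(\frac c\mu+\beta+\mu\,\omega(\ell+\ln x)\Bigr)+\Delta(a\ell x)+o(1).
\end{equation}
Since $a\ell\ge1$, this shows that $h(m)=O(x\ln(2+1/x))=O(x^{3/4})$.

Now fix $v$ and take $m=n_v$. By Lemma \ref{l:sizes}(i), $x-L_v\to0$ in probability. As $L_v>0$,
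formula \eqref{e:h} applies with probability tending to one, and $\Delta(a\ell x)\to0$ in
probability. The functions $\Theta$ and $\omega$ are uniformly continuous and invariant under
translation by $\ln L_v$. Hence $h(n_v)-L_v\Phi_n\to0$ in probability. This difference is bounded, so
it also tends to $0$ in mean.
\end{proof}

\begin{lemma}\label{l:key}
As $n\to\infty$, we have $\E_ne^{itY_n}=e^{\Phi_n}+o(1)$.
\end{lemma}

\begin{proof}
Let $r$ measure the failure of $e^h$ to satisfy \eqref{e:phi}:
\[
r(m)=\Bigl|e^{h(m)}-e^{z(m)}\,\E_m\prod_j\bigl(p\,e^{h(n_j)}+q\,\xi_j\bigr)\Bigr|.
\]
All factors here and in \eqref{e:phi} lie in the closed unit disc, where
$|\prod_ju_j-\prod_ju_j'|\le\sum_j|u_j-u_j'|$. So $|\varphi-e^h|\le r+K|\varphi-e^h|$, and
\eqref{e:comp} gives
\begin{equation}\label{e:sum}
|\varphi(n)-e^{h(n)}|\le\sum_{k\ge0}\E_n\sum_{|v|=k}r(n_v).
\end{equation}

For $1\le m\le n$, we have $|z(m)|\le C\ell/n$ and $q|\xi_j-1|\le Cx$. Together with Lemma \ref{l:h},
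this shows that $z(m)$, $q(\xi_j-1)$, $h(n_j)$ and $h(m)$ are all $O(x^{3/4})$. Expanding to first
order,
\[
e^{z(m)}\prod_j\bigl(p\,e^{h(n_j)}+q\,\xi_j\bigr)
=1+z(m)+\sum_j\bigl(p\,h(n_j)+q(\xi_j-1)\bigr)+O(x^{3/2}).
\]
By \eqref{e:lin}, the expectation of this is $1+h(m)+O(x^{3/2})=e^{h(m)}+O(x^{3/2})$. Hence
$r(m)\le Cx^{3/2}$. By Lemma \ref{l:sizes}(ii), the $k$-th term of \eqref{e:sum} is at most
$C\eta^k$.

On the other hand, the exponential is $1$-Lipschitz on the left half-plane. So for each fixed $v$,
\[
\E_nr(n_v)\le\E_n\Bigl|h(n_v)-\sum_jh(n_{vj})\Bigr|+\frac{C\ell}n+2bq.
\]
This tends to $0$ by Lemma \ref{l:h}, because $L_v=\sum_jL_{vj}$. By dominated convergence, the
series in \eqref{e:sum} tends to $0$. Lemma \ref{l:h} with $v=\varnothing$ gives $h(n)=\Phi_n+o(1)$,
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:balls}]
Take $w=\hat w$ and $\omega\equiv\varsigma$. Since $d=0$, the function $\Theta$ is the constant
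\[
\int_{\mathbb R}F(u)\,\mathrm du
=\int_0^\infty\bigl(e^{-ity}-1+ity\one_{\{y<1\}}\bigr)\frac{\mathrm dy}{y^2}
=-\frac\pi2|t|+it\ln|t|-it(1-\gamma).
\]
The last step follows by scaling from the classical integrals
$\int_0^\infty(1-\cos y)y^{-2}\,\mathrm dy=\pi/2$ and
$\int_0^\infty(\sin y-y\one_{\{y<1\}})y^{-2}\,\mathrm dy=1-\gamma$. Thus
$e^{\kappa\Theta}=\E\exp(-it\kappa(Z+\ln\kappa+1-\gamma))$. Since $\ln\kappa+c/\mu=\ln(c/\mu)$,
\begin{equation}\label{e:limit}
e^{\Phi_n}=\E\exp\Bigl(-it\kappa\Bigl(Z+\ln\frac c\mu+\omega\mu+\beta-\gamma+1\Bigr)\Bigr).
\end{equation}
Lemma \ref{l:key} and L\'evy's continuity theorem complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
Take $w=\hat w$ and $\omega=\varpi$, and put $u=d\varrho-c/\mu$. By continuity and periodicity,
$\Theta(\ln\ell-c/\mu)\to\Theta(u)$ along the given sequence. Since $e^{u-kd}=z_k$,
\[
\kappa\bar F(u)=\sum_{k\in\mathbb Z}\frac{\kappa d}{z_k}\bigl(e^{-itz_k}-1+itz_k\one_{\{z_k<1\}}\bigr),
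\]
so that $e^{\kappa\Theta(u)}=\E\exp(it(\kappa\psi(u)-Z_\varrho))$. By Lemma \ref{l:key}, the
characteristic function of $Y_n+\kappa\mu\,\varpi(\ln n)$ converges to that of
$-Z_\varrho-\kappa(c/\mu+\beta-\psi(u))$.
\end{proof}

\section{Proof of Theorem \ref{t:vertices}}\label{s:vertices}

Take $w(m)=\alpha^{-1}\one_{\{m\ge1\}}$. Then $W=G_n/\alpha$ on $T_n$, while $A(m)=\E_mN/\alpha$ and
$B(m)=\E\Upsilon_m/\alpha$. Condition \ref{c2} and \eqref{e:ups} give \eqref{e:hyp} with the constant
$\omega\equiv\zeta/\alpha$. Since $d=0$, Lemma \ref{l:key} and \eqref{e:limit} apply with this value
of $\omega$, and
\[
\Bigl(\frac{G_n}{\alpha n}-e^{-c/\mu}\Bigr)\ln n-\kappa\ln\ln n\tod
-\kappa\Bigl(Z+\ln\frac c\mu+\frac{\zeta\mu}\alpha+\beta-\gamma+1\Bigr).
\]
Multiplying by $\alpha$ proves the theorem. \qed

\end{document}
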